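\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{tikz}
\usepackage{float}
\usepackage{hyperref}

\hypersetup{colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black,urlcolor=blue!50!black}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathsf E}
\newcommand{\Prob}{\mathsf P}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\mathrm d}

\title{On a short proof of a moment determinacy conjecture\\ of Bertoin and Yor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\xi$ be a L\'evy process with positive mean and with finite exponential moments of every positive order, and put
\[
 I=\int_0^\infty e^{-\xi_t}\,\dd t.
\]
Bertoin and Yor \cite{BY02} conjectured, and Minchev \cite{Min26} recently proved, that $1/I$ is moment-indeterminate whenever $\xi$ has positive jumps. We give a shorter proof.

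We add a single jump to the path and integrate over its time. By the Mecke equation, a non-zero submeasure $\nu$ of the law of $I$ then satisfies $\nu(\dd y)\geq c\,\nu((y,e^ay])\,\dd y$ for some $a,c>0$. Iterating this inequality gives a lognormal lower bound near zero, and an example of Stieltjes turns the bound into a second law with the moments of $1/I$.
\end{abstract}

\section{Introduction}

Consider an unkilled real-valued L\'evy process $\xi$ with L\'evy measure $\Pi$, and write $\psi(q)=\log\E(e^{q\xi_1})$. Our standing assumption is
\begin{equation}\label{eq:standing}
 \psi(q)<\infty\quad\text{for every }q\geq0,
 \qquad\text{and}\qquad
 0<\E(\xi_1)<\infty.
\end{equation}
By the strong law of large numbers, the exponential functional
\[
 I=\int_0^\infty e^{-\xi_t}\,\dd t
\]
takes values in $(0,\infty)$ a.s. Under \eqref{eq:standing}, the moments of $1/I$ are finite, and Bertoin and Yor \cite{BY02} computed them:
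\begin{equation}\label{eq:BY}
 \E(I^{-k})=\E(\xi_1)\prod_{j=1}^{k-1}\frac{\psi(j)}{j},
 \qquad\text{for }k\geq1.
\end{equation}
They deduced that these moments determine the law of $1/I$ if $\xi$ has no positive jumps, and conjectured that they fail to do so in every other case. The surveys \cite{BY05,MS25} give the background. Minchev \cite{Min26} settled the conjecture, which completed the following result.

\begin{theorem}[\cite{BY02,Min26}]\label{thm:main}
Under \eqref{eq:standing}, the law of $1/I$ is determined by its moments if and only if $\Pi((0,\infty))=0$.
\end{theorem}

The proof in \cite{Min26} bounds a subdensity of $I$ from below on each scale $e^{-am}$ separately. It places a cluster of $m$ jumps of size at least $a$ in a short time window, cuts the path by the Markov property, and controls the remaining randomness on both sides of the cut. Crossing and Lipschitz estimates for the effect of moving the cluster give the bound, and Krein's criterion gives indeterminacy.

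The purpose of this note is to replace that construction by one change of variables, which treats all scales at once. Suppose that a jump of size $x>0$ is added to $\xi$ at time $t$. Then $I$ becomes
\begin{equation}\label{eq:F}
 F_x(t)
 =\int_0^t e^{-\xi_s}\,\dd s+e^{-x}\int_t^\infty e^{-\xi_s}\,\dd s
 =e^{-x}I+(1-e^{-x})\int_0^t e^{-\xi_s}\,\dd s.
\end{equation}
Whatever the path, $F_x$ is an increasing bijection from $[0,\infty)$ onto $[e^{-x}I,I)$ with an explicit derivative; see Figure~\ref{fig:jump}. Mass of the law of $I$ at a point $z$ should therefore produce density on all of $[e^{-x}z,z)$. That density is again mass, so the step can be repeated. Proposition~\ref{prop:jump} makes this precise. Beyond \eqref{eq:BY} and basic facts on L\'evy processes, the only tool is the Mecke equation for Poisson processes. In particular, Krein's theorem is not needed.

\begin{figure}[H]
\centering
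\begin{tikzpicture}[font=\scriptsize,>=stealth]
\node[anchor=west,font=\small\bfseries] at (-0.2,2.35) {(a) one added jump};
\fill[blue!12] (0,0) -- plot[domain=0:1.8] (\x,{1.6*exp(-0.35*\x)})
  -- plot[domain=1.8:5.2] (\x,{0.7*exp(-0.35*\x)}) -- (5.2,0) -- cycle;
\draw[->] (0,0) -- (5.6,0) node[right] {$s$};
\draw[->] (0,0) -- (0,1.95);
\draw[very thick,blue!70!black] plot[domain=0:1.8] (\x,{1.6*exp(-0.35*\x)});
\draw[very thick,blue!70!black] plot[domain=1.8:5.2] (\x,{0.7*exp(-0.35*\x)});
\draw[dashed] plot[domain=1.8:5.2] (\x,{1.6*exp(-0.35*\x)});
\draw[thick,red!75!black,->] (1.8,0.852) -- (1.8,0.373);
\draw (1.8,0.07) -- (1.8,-0.07) node[below] {$t$};
\node at (3.6,0.8) {$e^{-\xi_s}$};
\node at (0.85,0.5) {$F_x(t)$};
\begin{scope}[xshift=8cm]
\node[anchor=west,font=\small\bfseries] at (-0.2,2.35) {(b) the interval covered};
\draw[->] (0,0) -- (5.6,0) node[right] {$t$};
\draw[->] (0,0) -- (0,1.95);
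\draw[dashed] (0,1.6) node[left] {$I$} -- (5.2,1.6);
\draw[dashed] (0,0.7) node[left] {$e^{-x}I$} -- (5.2,0.7);
\draw[very thick,blue!70!black] plot[domain=0:5.2] (\x,{1.6-0.9*exp(-0.5*\x)});
\node at (3.2,1.1) {$F_x(t)$};
\end{scope}
\end{tikzpicture}
\caption{Left: the added jump multiplies the integrand by $e^{-x}$ after time $t$, and the shaded area is $F_x(t)$. Right: as $t$ increases, this area takes each value in $[e^{-x}I,I)$ exactly once.}
\label{fig:jump}
\end{figure}

\subsection{Use of AI tools and sources of the ideas}

This note was written by Claude, an AI model made by Anthropic, and has not been refereed.

The plan of splitting off a compound Poisson process and proving a lognormal lower bound for a subdensity is taken from \cite{Min26}. So is the use of a jump time as a variable of integration, which is traced there to Bertoin, Lindner, and Maller \cite{BLM08}. Adding a point to a Poisson process and differentiating with respect to it is also the principle of the lent particle method of Bouleau and Denis; see \cite{Bou10}. When $\xi$ is a driftless subordinator, the density $f$ of $I$ is known to satisfy
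\[
 f(y)=\int_y^\infty \Pi\big((\log(z/y),\infty)\big)f(z)\,\dd z;
\]
see Carmona, Petit, and Yor \cite{CPY97} and Pardo, Rivero, and van Schaik \cite{PRS13}. Proposition~\ref{prop:jump} is a one-sided substitute for this equation which allows a Gaussian part and arbitrary negative jumps. That proposition and its use are the contribution of this note. The perturbation in Section~\ref{sec:stieltjes} is classical \cite{Sti94,Sto04}.

\section{A Stieltjes criterion for subdensities}\label{sec:stieltjes}

We begin with a sufficient condition for indeterminacy which comes with an explicit second solution. Inequalities between measures are meant to hold on every Borel set.

\begin{proposition}\label{prop:stieltjes}
Let $\mu$ be a probability measure on $(0,\infty)$ with finite moments of all positive orders. If, for some $b>0$,
\[
 \mu(\dd x)\geq e^{-x^{1/4}}\1_{\{x>b\}}\,\dd x,
\]
then another probability measure on $(0,\infty)$ has the same moments as $\mu$.
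\end{proposition}

\begin{proof}
Take Stieltjes' function $w(x)=e^{-x^{1/4}}\sin(x^{1/4})$. Substituting $x=u^4$ and using $(1-i)^4=-4$, we get, for every integer $n\geq0$,
\[
 \int_0^\infty x^nw(x)\,\dd x
 =4\operatorname{Im}\int_0^\infty u^{4n+3}e^{-(1-i)u}\,\dd u
 =4\operatorname{Im}\frac{(4n+3)!}{(1-i)^{4n+4}}=0.
\]
Hence every polynomial has integral zero against the non-zero signed measure
\[
 \sigma(\dd x)=e^{-b^{1/4}}w(x-b)\1_{\{x>b\}}\,\dd x.
\]
Since $x^{1/4}\leq b^{1/4}+(x-b)^{1/4}$ for $x>b$, we have $|\sigma|\leq\mu$. So $\mu+\sigma$ is the required measure.
\end{proof}

\section{Density bound by adding one jump}\label{sec:density}

Throughout this section $\Pi((0,\infty))>0$, and $a>0$ is such that $\Pi([a,\infty))>0$. Since $\xi_1$ is integrable, $\int_{[a,\infty)}x\,\Pi(\dd x)$ is finite. We may thus fix $\varepsilon\in(0,1)$ so small that
\[
 \rho(\dd x)=\varepsilon\1_{\{x\geq a\}}\Pi(\dd x)
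 \qquad\text{satisfies}\qquad
 \int x\,\rho(\dd x)<\E(\xi_1).
\]
Let $\lambda\in(0,\infty)$ be the total mass of $\rho$. As $\rho\leq\Pi$, the L\'evy--Khintchine formula lets us realise $\xi$ as
\[
 \xi=\eta+S,
 \qquad\text{with}\qquad
 S_t=\int_{(0,t]\times[a,\infty)}x\,N(\dd s,\dd x),
\]
where $N$ is a Poisson random measure on $(0,\infty)\times[a,\infty)$ with intensity $\dd s\,\rho(\dd x)$, and $\eta$ is a L\'evy process independent of $N$. Our choice of $\varepsilon$ gives $\E(\eta_1)>0$, so $\eta$ drifts to $+\infty$ and its paths are a.s.\ bounded below. Fix $K>0$ for which the event
\[
 G=\{\eta_t\geq-K\text{ for all }t\geq0\}
\]
has positive probability, and define
\[
 \nu(\dd y)=\Prob(G,\ I\in\dd y).
\]
This is a non-zero measure on $(0,\infty)$, dominated by the law of $I$.

We use the Mecke equation \cite[Theorem~4.1]{LP17}, applied conditionally on $\eta$. It states that, for every measurable $H\geq0$,
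\begin{equation}\label{eq:mecke}
 \E\int H(t,x,N,\eta)\,N(\dd t,\dd x)
 =
 \E\int\!\!\int_0^\infty H(t,x,N+\delta_{(t,x)},\eta)\,\dd t\,\rho(\dd x).
\end{equation}

\begin{proposition}\label{prop:jump}
Put $c=\lambda e^{-K}$ and $h(y)=c\,\nu((y,e^ay])$. Then
\[
 \nu(\dd y)\geq h(y)\,\dd y
 \qquad\text{on }(0,\infty).
\]
\end{proposition}

\begin{proof}
The process $e^{-S}$ decreases from $1$ to $0$ by jumps alone, so, almost surely,
\[
 \int (1-e^{-x})e^{-S_{t-}}\,N(\dd t,\dd x)
 =\sum_{t>0}\big(e^{-S_{t-}}-e^{-S_t}\big)=1.
\]
Let $g\geq0$ be a Borel function. Multiply this identity by $\1_G\,g(I)$ and apply \eqref{eq:mecke}. Adding the point $(t,x)$ to $N$ changes neither $G$ nor $S_{t-}$, and it turns $I$ into $F_x(t)$, defined in \eqref{eq:F}. Therefore
\begin{equation}\label{eq:added}
 \int g\,\dd\nu
 =\E\left(\1_G\int\!\!\int_0^\infty g(F_x(t))\,(1-e^{-x})e^{-S_{t-}}\,\dd t\,\rho(\dd x)\right).
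\end{equation}
The map $F_x$ is absolutely continuous and increases from $e^{-x}I$ to $I$. On $G$, for Lebesgue-almost every $t$,
\[
 (1-e^{-x})e^{-S_{t-}}
 =e^{\eta_t}(1-e^{-x})e^{-\xi_t}
 =e^{\eta_t}F_x'(t)
 \geq e^{-K}F_x'(t).
\]
Substituting $y=F_x(t)$ and using $x\geq a$, we see that on $G$ the integral over $t$ in \eqref{eq:added} is at least $e^{-K}\int_{e^{-a}I}^I g(y)\,\dd y$. By Tonelli's theorem,
\[
 \int g\,\dd\nu
 \geq c\,\E\left(\1_G\int_{e^{-a}I}^I g(y)\,\dd y\right)
 =c\int_0^\infty g(y)\,\Prob(G,\ y<I\leq e^ay)\,\dd y
 =\int_0^\infty g(y)h(y)\,\dd y.
 \qedhere
\]
\end{proof}

Since $h$ is defined through $\nu$ itself, the inequality can be iterated.

\begin{proposition}\label{prop:iterate}
There is a constant $C>0$ such that
\[
 h(y)\geq\exp\big(-C(\log y)^2\big),
 \qquad\text{for all small enough }y>0.
\]
\end{proposition}

\begin{proof}
Put $r=e^{-a/2}$, and partition $(0,\infty)$ into the intervals $J_n=(r^{n+1},r^n]$, $n\in\mathbb Z$. If $y\in J_{n+1}$, then $y\leq r^{n+1}$ and $e^ay>r^n$, so $(y,e^ay]$ contains $J_n$. Hence
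\begin{equation}\label{eq:step}
 h(y)\geq c\,\nu(J_n),
 \qquad\text{for }y\in J_{n+1}.
\end{equation}
Integrating over $J_{n+1}$ and using Proposition~\ref{prop:jump} gives
\[
 \nu(J_{n+1})\geq c(1-r)r^{n+1}\,\nu(J_n),
 \qquad\text{for }n\in\mathbb Z.
\]
As $\nu\neq0$, some $J_{n_0}$ has positive mass. Iterating from $n_0$, we find $C_0>0$ such that $\nu(J_n)\geq e^{-C_0n^2}$ for all large $n$. Finally, $n<(2/a)\log(1/y)$ for $y\in J_{n+1}$, so the claim follows from \eqref{eq:step} with any $C>4C_0/a^2$.
\end{proof}

\section{Proof of the main theorem}

It remains to pass from $I$ to $1/I$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu$ be the law of $1/I$, whose moments are finite by \eqref{eq:BY}. Suppose that $\Pi((0,\infty))>0$. By Proposition~\ref{prop:jump}, the law of $I$ dominates $h(y)\,\dd y$, so $\mu$ dominates $x^{-2}h(1/x)\,\dd x$. By Proposition~\ref{prop:iterate},
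\[
 x^{-2}h(1/x)\geq x^{-2}e^{-C(\log x)^2}\geq e^{-x^{1/4}},
 \qquad\text{for all large }x.
\]
Proposition~\ref{prop:stieltjes} now shows that $\mu$ is not determined by its moments.

The other implication is due to Bertoin and Yor \cite{BY02}, whose argument is as follows. Suppose that $\Pi((0,\infty))=0$. The integrand $e^{qx}-1-qx\1_{\{|x|<1\}}$ in the L\'evy--Khintchine formula is at most $q^2x^2/2$ for $-1<x<0$, and is negative for $x\leq-1$ and $q>0$. Hence there is $B>0$ with $0<\psi(q)\leq Bq^2$ for $q\geq1$, the first inequality being a consequence of Jensen's inequality and \eqref{eq:standing}. By \eqref{eq:BY},
\[
 \E(I^{-k})\leq\E(\xi_1)\,B^{k-1}(k-1)!,
 \qquad\text{for }k\geq1.
\]
So $\E(e^{\theta/I})<\infty$ for $0<\theta<1/B$, and $\mu$ is the only law on $\mathbb R$ with these moments.
\end{proof}

\begin{thebibliography}{BLM08}

\bibitem[BLM08]{BLM08}
J.~Bertoin, A.~Lindner, and R.~Maller.
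On continuity properties of the law of integrals of L\'evy processes.
In \emph{S\'eminaire de Probabilit\'es XLI}, Lecture Notes in Math.\ 1934, pages 137--159. Springer, 2008.

\bibitem[Bou10]{Bou10}
N.~Bouleau.
The lent particle method, application to multiple Poisson integrals.
arXiv:1004.2819, 2010.

\bibitem[BY02]{BY02}
J.~Bertoin and M.~Yor.
On the entire moments of self-similar Markov processes and exponential functionals of L\'evy processes.
\emph{Ann. Fac. Sci. Toulouse Math. (6)}, 11(1):33--45, 2002.

\bibitem[BY05]{BY05}
J.~Bertoin and M.~Yor.
Exponential functionals of L\'evy processes.
\emph{Probab. Surv.}, 2:191--212, 2005.

\bibitem[CPY97]{CPY97}
P.~Carmona, F.~Petit, and M.~Yor.
On the distribution and asymptotic results for exponential functionals of L\'evy processes.
In \emph{Exponential Functionals and Principal Values Related to Brownian Motion}, pages 73--130. Bibl. Rev. Mat. Iberoamericana, Madrid, 1997.

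\bibitem[LP17]{LP17}
G.~Last and M.~Penrose.
\emph{Lectures on the Poisson Process}.
Cambridge University Press, 2017.

\bibitem[Min26]{Min26}
M.~Minchev.
On a moment determinacy conjecture of Bertoin and Yor.
arXiv:2607.00132, 2026.

\bibitem[MS25]{MS25}
M.~Minchev and M.~Savov.
Recent developments in exponential functionals of L\'evy processes.
arXiv:2510.19114, 2025.

\bibitem[PRS13]{PRS13}
J.~C.~Pardo, V.~Rivero, and K.~van Schaik.
On the density of exponential functionals of L\'evy processes.
\emph{Bernoulli}, 19(5A):1938--1964, 2013.

\bibitem[Sti94]{Sti94}
T.~J.~Stieltjes.
Recherches sur les fractions continues.
\emph{Ann. Fac. Sci. Toulouse}, 8:J1--J122, 1894.

\bibitem[Sto04]{Sto04}
J.~Stoyanov.
Stieltjes classes for moment-indeterminate probability distributions.
\emph{J. Appl. Probab.}, 41A:281--294, 2004.

\end{thebibliography}

\end{document}
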